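\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lfs}{\mathrm{lfs}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Manifold Reconstruction from Arbitrary Dense Samples\\ in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algorithms that triangulate a smooth $d$-manifold $M\subset\RR^k$ from $n$ sample points have two limitations. Their running time is either exponential in $k$ or at least quadratic in $n$, and their analysis asks the sample to be evenly spaced as well as dense. We remove both. For every fixed $d$ and $\gamma>0$, we give a randomized algorithm that takes an arbitrary $\eps$-sample with respect to the local feature size $\lfs$, where $\eps$ is below a constant independent of $k$, and returns in $O(kn^{1+\gamma})$ time a triangulation that is ambient isotopic to $M$. Its position error is $O(\eps^2\lfs)$ and its angle error is $O(\eps)$. The algorithm is told only $d$. It also returns an isotopic triangulation with $O(\int_M\lfs^{-d})$ simplices, however large the sample is. For fixed $k$ it is deterministic and takes $O(n\log n)$ time, which is the optimal order and extends the theorem of Funke and Ramos from surfaces in $\RR^3$ to all dimensions and codimensions.
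\end{abstract}

\section{Introduction}

A finite subset $P$ of a smooth manifold $M\subset\RR^k$ is an \emph{$\eps$-sample} if every $x\in M$ has a point of $P$ within $\eps$ times the local feature size at $x$~\cite{AB99}. The reconstruction problem asks for a simplicial complex on such a sample that has the topology of $M$ and lies close to it. In data analysis the dimension $d$ of $M$ is typically small, while both $k$ and $n=|P|$ are large. One would therefore like a running time close to $kn$, the size of the input.

The sampling condition bounds the density only from below. A sample may be far denser on one patch than on the next, or may crowd along a curve inside a surface, and then the nearest neighbors of a point say little about the simplices around it. For surfaces in $\RR^3$, Funke and Ramos~\cite{FR02} overcame this by extracting a locally uniform subsample, and obtained an $O(n\log n)$ algorithm. Cheng, Jin and Lau~\cite{CJL12} gave a simpler one based on octrees.

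In higher dimensions, Cheng, Dey and Ramos~\cite{CDR05} showed that suitably weighted Delaunay triangulations reconstruct $M$. They report $O(n\log n)$ time, but they work in the ambient space and their constant is exponential in the dimension. The tangential complex of Boissonnat and Ghosh~\cite{BG14} brings the dependence on $k$ down to linear, at the price of time quadratic in $n$. Both are analyzed for samples that are also sparse, so that neighboring points cannot be too close. Sparsity is easy to enforce if one known radius suits the whole manifold~\cite{AL18}, and the interpolation algorithm of~\cite{FIKLN20} also works at one given scale. An $\eps$-sample need not have such a scale. Dey, Dong and Wang~\cite{DDW17} make an arbitrary $\eps$-sample locally uniform in any dimension, by measuring feature size as the distance to a small set of witnesses computed from the data. They examine all pairs of points, and their guarantee concerns homology only.

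We reconstruct from an arbitrary $\eps$-sample in $O(kn^{1+\gamma})$ time for any fixed $\gamma>0$ (Theorem~\ref{thm:main}). We know of no earlier algorithm that is subquadratic in $n$ and polynomial in $k$, even for sparse samples. The usual tools for low-dimensional data, such as net-trees~\cite{HM06}, do not give this. They need a bounded doubling dimension, and above its feature size even a curve can have doubling dimension $\Omega(\log n)$. Net-forests~\cite{CK15} avoid the large scales, but have to be told where those begin. We reduce reconstruction to $O(n)$ approximate nearest neighbor operations with an arbitrary constant approximation factor. For fixed $k$ the same reduction gives $O(n\log n)$ time.

The main difficulty is to find the right scale at each place. At a small scale the sample may fail to look like a $d$-dimensional disc because it has gaps. At a large scale it fails because $M$ bends or approaches itself. Good and bad scales can alternate many times. We give each sample point a single scale, its \emph{lifetime} in a hierarchy of nets, and inspect its neighborhood at that scale only. Points whose neighborhoods are not flat, in the one-sided sense of Jones~\cite{Jon90}, serve as witnesses. As in~\cite{DDW17}, the distance to the witnesses replaces the feature size. A degree argument shows that below this distance $M$ is flat in the two-sided sense of Reifenberg~\cite{Rei60}, so every gap seen there is due to the sampling. These gaps determine a Lipschitz spacing function and a locally uniform subsample. We triangulate the subsample with weights, building on sliver exudation~\cite{CDEFT00}, tangential complexes~\cite{BG14} and protection~\cite{BDG13}. We prove this last step in full, since our spacing need not be proportional to the local feature size.

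\section{Decimation}\label{sec:dec}

Our first goal is to compute a subsample whose spacing varies slowly and at whose scale $M$ is nearly flat.

\paragraph{Sampling and flatness.}
Balls $B(x,r)$ are closed. A \emph{plane} is a $d$-dimensional affine subspace, and $\pr_T$ is the orthogonal projection to the plane $T$. The tangent plane at $x\in M$ is $T_x$. The local feature size $\lfs(x)$ is the distance from $x$ to the medial axis of $M$. It is positive and $1$-Lipschitz, and by Federer~\cite[Theorem 4.8]{Fed59},
\begin{equation}\label{eq:fed}
\dist(y,T_x)\le \frac{|x-y|^2}{2\,\lfs(x)}\qquad\text{for all }x,y\in M .
\end{equation}

\begin{assumption}
$M\subset\RR^k$ is a compact $C^2$ submanifold without boundary, possibly disconnected, of known dimension $d\ge1$. The set $P\subset M$ has $n$ points, and $\dist(x,P)\le\eps\,\lfs(x)$ for all $x\in M$.
\end{assumption}

\begin{definition}
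A plane $T$ through $x\in M$ is \emph{$\kappa$-fitting at $(x,r)$} if $M\cap B(x,r)$ lies within distance $\kappa r$ of $T$. We call $M$ \emph{$\kappa$-flat at $(x,r)$} if for every $s\in(0,r]$ some plane is $\kappa$-fitting at $(x,s)$.
\end{definition}

By~\eqref{eq:fed}, $M$ is $\kappa$-flat at $(x,2\kappa\,\lfs(x))$, with $T_x$ as the fitting plane. It may be flat at much larger scales too. The definition is one-sided, but it excludes holes in $M$.

\begin{lemma}\label{lem:onto}
Let $M$ be $\kappa$-flat at $(x,r)$ with $\kappa\le1/20$, and let $T$ be any $\kappa$-fitting plane at $(x,r)$. Then $\pr_T(M\cap B(x,r))$ contains $T\cap B(x,r/2)$.
\end{lemma}

To fit a plane through $p$ to a finite set $S$, start with $\{p\}$, and $d$ times enlarge the affine hull by the point of $S$ farthest from it. If the hull already contains $S$, add any new direction. Call the result $\textsc{Fit}(p,S)$. It takes $O(k|S|)$ time.

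\begin{lemma}\label{lem:fit}
If $S$ lies within distance $a$ of some plane through $p$, then it lies within $C_d\,a$ of $\textsc{Fit}(p,S)$, where $C_d\ge1$ depends only on $d$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:proofs}.

\paragraph{Neighbor search.}
A \emph{$c$-oracle} stores a subset of a universe of $O(n)$ points, known in advance, under insertions and deletions. Given a point of the universe, it returns another stored point whose distance is at most $c$ times the smallest possible.

\begin{lemma}\label{lem:oracle}
(a) For fixed $k$ there is a deterministic $2$-oracle that performs $O(n)$ operations in $O(n\log n)$ time.
(b) For $0<\gamma<1$ and $c=400/\gamma$ there is a randomized $c$-oracle that performs $O(n)$ operations in $O(kn^{1+\gamma})$ time, preprocessing included. With probability $1-O(1/n)$ it is correct on all sequences of operations.
\end{lemma}

Part (a) is the dynamic approximate nearest neighbor structure of~\cite{AMNSW98,Bes96}. Part (b) is proved in Appendix~\ref{app:oracle}. We work on a real RAM, with floors, logarithms and random reals allowed in (b).

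The procedure $\textsc{Collect}(x,r)$ queries $x$ and deletes the answer, repeating as long as the answer lies in $B(x,cr)$. It removes all stored points of $B(x,r)$ and none outside $B(x,cr)$. When we only want a list of these points, we reinsert them afterwards.

\paragraph{Constants.}
Given the oracle's factor $c\ge2$, put
\[
\lambda=8c,\qquad D=10\lambda,\qquad R=100D,\qquad \theta=\frac1{100c^2R}.
\]
Sections~\ref{sec:complex} and~\ref{sec:iso} provide a threshold $\kappa_0>0$ that depends only on $d$ and $c$. We then fix $L\ge1000\lambda^2$ so large that $\delta:=20\lambda/L\le\kappa_0$. Finally we assume $\eps\le\eps_0$, with $\eps_0$ small in terms of all these numbers. No geometric constant depends on $k$ or $M$.

\subsection{Lifetimes}

We encode a hierarchy of nets by one number per point.

\begin{proposition}\label{prop:life}
With $O(n)$ oracle operations and $O(kn+n\log n)$ further time, one can compute $t:P\to(0,\infty]$ with the following properties, where $P_s=\{p\in P: t(p)\ge s\}$.
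\begin{enumerate}
\item[(T1)] $|p-q|\ge\min\{t(p),t(q)\}$ for distinct $p,q\in P$.
\item[(T2)] $\dist(p,P_s)\le\lambda s$ for all $p\in P$ and $s>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Store $S=P$ in the oracle and query every point once. The \emph{key} of $p$ is the distance returned by its latest query, or $\infty$ if no other point remains. Keys are kept in a heap. Since $S$ only shrinks, $p$ stays at distance at least $\mathrm{key}(p)/c$ from the rest of $S$.

Start with $r=0$ and work in rounds until one point is left. A round sets $r:=\max\{2r,\min_S\mathrm{key}/c\}$. While some $p\in S$ has key at most $cr$, it queries $p$ repeatedly and treats each answer $q$ as follows.
\begin{itemize}
\item If there is no answer or $|p-q|>cr$, declare $p$ a \emph{center} of this round and finish with $p$.
\item Otherwise, if $q$ is a center of this round, delete $p$ and finish with $p$.
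\item Otherwise delete $q$.
\end{itemize}
Points deleted in this round get $t=r/2$. The last survivor gets $t=\infty$.

After a round all keys exceed $cr$, so $S$ is $r$-separated. By the choice of $r$, the set $S$ is therefore $r/2$-separated at the start of each round. This gives (T1). Centers survive their round, and every deleted point is within $2cr$ of one. Summing over the rounds with $r<2s$ gives (T2).

After the initial queries, each query causes a deletion or creates a center, so it remains to count centers. Let $p$ be a center of the round with value $r$. Its key at the start of the round was in $[cr/2,cr]$ and equaled $|p-q|$ for some $q\in P$. By (T2) there is $q'\in P_{r/32}$ within $cr/4$ of $q$. Thus $q'\ne p$ and $|p-q'|\le2cr$. If $t(p)\le5cr$, charge $p$. Otherwise $t(q')\le2cr$ by (T1), and we charge $q'$. Two centers of the second kind are more than $5cr$ apart, so they charge different points. Hence a point $u$ is charged at most twice per round, and only when $r/32\le t(u)\le5cr$. This happens in $O(1)$ rounds.
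\end{proof}

Every scale between the sample spacing and the feature size occurs, up to a constant, as the lifetime of a nearby point.

\begin{proposition}\label{prop:occur}
Let $x\in M$ and $0<r\le\lfs(x)/(6\lambda)$. Suppose that $\dist(z,P)\le r+|z-x|/4$ for all $z\in M$. Then some $p\in P$ has $r\le t(p)\le8\lambda r$ and $|p-x|\le8\lambda r$.
\end{proposition}

\begin{proof}
Let $y$ be a point farthest from $x$ in the component of $x$. Then $x-y$ is normal to $T_y$, so~\eqref{eq:fed} gives $|x-y|\ge2\,\lfs(y)\ge2\,\lfs(x)-2|x-y|$. Hence $|x-y|\ge4\lambda r$, and by connectedness some $z\in M$ has $|z-x|=4\lambda r$. By (T2), $P_r$ has a point within $(1+\lambda)r$ of $x$ and a point within $(1+2\lambda)r$ of $z$. These points are distinct, lie in $B(x,8\lambda r)$, and are at most $8\lambda r$ apart. By (T1), one of them has lifetime at most $8\lambda r$.
\end{proof}

\subsection{Rough points and feature size}

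For each $p$ with $t=t(p)<\infty$, let $S_p$ be the list produced by $\textsc{Collect}(p,Lt)$ on the set $P_{t/L}$, together with $p$. We abort if it exceeds $(5cL^2)^d$ points. Otherwise let $E_p=\textsc{Fit}(p,S_p)$. We lift $p$ to $\hat p=(p,t(p))\in\RR^{k+1}$ and identify $\RR^k$ with $\RR^k\times\{0\}$.

\begin{definition}
The point $p$ is \emph{rough} if its list was aborted or some point of $S_p$ is farther than $t(p)/L$ from $E_p$. Put $\sigma(x)=\min\{|x-\hat p|: p\text{ is rough}\}$.
\end{definition}

The function $\sigma$ is $1$-Lipschitz. It is at least a constant times the local feature size, and yet $M$ is flat below it.

\begin{theorem}\label{thm:sigma}
Rough points exist, and there is a constant $C_1$ such that, for every $x\in M$,
\begin{enumerate}
\item $\sigma(x)\ge\lfs(x)/C_1$;
\item $M$ is $\delta$-flat at $(x,\sigma(x)/5)$.
\end{enumerate}
\end{theorem}

\begin{proof}
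(1) Suppose that $t=t(p)\le\lfs(p)/(2c^2L^3C_d)$. By~\eqref{eq:fed}, $M\cap B(p,cLt)$ lies within $t/(4LC_d)$ of $T_p$. The points of $P_{t/L}$ in this ball then have $t/(2L)$-separated projections, so there are at most $(1+4cL^2)^d$ of them. The list is not aborted, and by Lemma~\ref{lem:fit}, $p$ is not rough. So every rough $p$ satisfies $\lfs(x)\le\lfs(p)+|x-p|=O(|x-\hat p|)$.

(2) Let $r\le\sigma(x)/5$. If $r\le\lfs(x)/L$, then $T_x$ is $\delta$-fitting at $(x,r)$. Otherwise $\lfs\le2Lr$ on $Y=M\cap B(x,r)$, so for small $\eps$ every point of $Y$ is within $r/L$ of $P$. By (T2),
\begin{equation}\label{eq:near}
\dist(y,P_s)\le 9\lambda r/L\le r\qquad\text{for all }y\in Y\text{ and }s\le8r/L.
\end{equation}
If $P_{8r/L}$ has only one point in $B(x,2r)$, then $Y$ has diameter at most $18\lambda r/L$, and every plane through $x$ is $\delta$-fitting.

If it has two points, (T1) gives $p\in B(x,2r)$ with $8r/L\le t(p)\le4r$. Since $|x-\hat p|<5r$, this point is not rough. Apply~\eqref{eq:near} with $s=t(p)/L$. The points it provides lie in $B(p,4r)\subset B(p,Lt(p))$, so they belong to $S_p$. Thus $Y$ lies within $(9\lambda+4)r/L\le\delta r/2$ of $E_p$, and the parallel plane through $x$ is $\delta$-fitting.

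If there were no rough points, this argument would apply to every $r$. Lemma~\ref{lem:onto} would then contradict the compactness of $M$.
\end{proof}

\subsection{Exposed points and sample spacing}

One query gives a number $\tilde\sigma(p)\in[\sigma(p)/c,\sigma(p)]$ for each $p\in P$. Suppose that $100\lambda t\le\tilde\sigma(p)$, where $t=t(p)$. Then $p$ is not rough, because rough points have $\sigma(p)\le t(p)$. In the disc $\Delta_p=E_p\cap B(p,10\lambda t)$, take a grid of $O(1)$ points that comes within $\delta t$ of every point of $\Delta_p$.

\begin{definition}
The point $p$ is \emph{exposed} if $100\lambda t(p)\le\tilde\sigma(p)$ and some grid point is farther than $\delta t(p)$ from $S_p$.
\end{definition}

Exposed points arise only from gaps in the sample, and they account for all gaps.

\begin{proposition}\label{prop:exposed}
(a) Every exposed point satisfies $t(p)\le2L\eps\,\lfs(p)$.
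(b) For every $y\in M\setminus P$ there is an exposed $p$ with $t(p)\ge\dist(y,P)$ and $|p-y|\le9\lambda t(p)$.
\end{proposition}

\begin{proof}
(a) Suppose that $100\lambda t\le\tilde\sigma(p)$ and $t>2L\eps\,\lfs(p)$. Every $y\in M\cap B(p,20\lambda t)$ has $\eps\,\lfs(y)\le t/L$. By (T2), $y$ is within $(1+\lambda)t/L$ of a point of $P_{t/L}$, and this point belongs to $S_p$. So $y$ is within $2\lambda t/L$ of both $S_p$ and $E_p$. In particular $E_p$ is $\delta$-fitting at $(p,20\lambda t)$. Since $20\lambda t\le\sigma(p)/5$, Theorem~\ref{thm:sigma} and Lemma~\ref{lem:onto} show that every point of $\Delta_p$ is the projection of such a $y$. It is then within $4\lambda t/L<\delta t$ of $S_p$, so $p$ is not exposed.

(b) Let $x\in M$ maximize $\dist(x,P)-|x-y|/4$, and put $r=\dist(x,P)\le\eps\,\lfs(x)$. Maximality gives $r\ge\dist(y,P)+|x-y|/4$, and also $\dist(z,P)\le r+|z-x|/4$ for all $z\in M$. Take $p$ from Proposition~\ref{prop:occur} and write $t=t(p)$. Then $t\ge r\ge\dist(y,P)$ and $|p-y|\le(8\lambda+4)r\le9\lambda t$.

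Also $t=O(\eps\,\lfs(p))$. For small $\eps$, Theorem~\ref{thm:sigma} therefore gives $100\lambda t\le\tilde\sigma(p)$, and~\eqref{eq:fed} puts $M\cap B(p,11\lambda t)$ within $\delta t$ of $T_p$. Suppose that $p$ is not exposed. Then $\Delta_p$ lies within $2\delta t$ of $P$, hence within $3\delta t$ of $T_p$. The largest principal angle between two planes is symmetric, so $T_p\cap B(p,10\lambda t)$ lies within $3\delta t$ of $\Delta_p$. Passing from $x$ to $T_p$, then to $\Delta_p$, and then to $P$, we obtain $r\le6\delta t\le48\lambda\delta r<r$. This is a contradiction.
\end{proof}

To turn the exposed points into a Lipschitz function, store all lifted points $\hat p$ in the oracle. For every exposed $h$, run $\textsc{Collect}(h,\Lambda t(h))$ with $\Lambda=9\lambda+1/\theta$, and do not reinsert. Let $\varphi(x)$ be the distance from $x$ to the lifted points that remain.

\begin{proposition}\label{prop:phi}
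For all $x\in M$ we have $\dist(x,P)\le\theta\varphi(x)$ and $0<\varphi(x)=O(\eps\,\lfs(x))$.
\end{proposition}

\begin{proof}
For $x\notin P$, take an exposed $h$ from Proposition~\ref{prop:exposed}(b). No lifted point remains within $\Lambda t(h)$ of $h$, so $\varphi(x)\ge(\Lambda-9\lambda)t(h)\ge\dist(x,P)/\theta$. Positivity holds because lifetimes are positive.

For the upper bound, apply Proposition~\ref{prop:occur} with $r=9c\Lambda L\eps\,\lfs(x)$. It gives $p$ with $t(p)\ge r$ and $|x-\hat p|\le16\lambda r$. Suppose that $\hat p$ was removed by an exposed $h$. Then both $t(p)$ and $|p-h|$ are at most $c\Lambda t(h)\le2c\Lambda L\eps\,\lfs(h)$. For small $\eps$ this implies $\lfs(h)\le2\,\lfs(p)\le4\,\lfs(x)$, and then $t(p)<r$. This is a contradiction, so $\hat p$ remains.
\end{proof}

\subsection{Computations for decimation}

\begin{definition}
A function $g:M\to(0,\infty)$ is a \emph{$\kappa$-spacing} if it is $\theta$-Lipschitz for the Euclidean distance and $M$ is $\kappa$-flat at $(x,g(x)/\theta)$ for all $x\in M$. A finite set $Q\subset M$ is a \emph{$g$-net} if $\dist(x,Q)\le3\lambda g(x)$ for all $x\in M$, and $|p-q|\ge\min\{g(p),g(q)\}/c$ for all distinct $p,q\in Q$.
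\end{definition}

\begin{algorithm}[h]
\caption{\textsc{Decimate}$(P,d)$}
\begin{algorithmic}[1]
\STATE Compute the lifetimes $t$.
\STATE In order of increasing $t(p)$, compute $S_p$ and $E_p$, and mark the rough points.
\STATE Compute $\tilde\sigma$ on $P$ and mark the exposed points.
\STATE Remove the lifted points near the exposed points; this defines $\varphi$.
\FOR{$g\in\{g_{\rm fine}=\theta\varphi,\ g_{\rm coarse}=\theta\sigma/5\}$}
\STATE Compute $\tilde g(p)\in[g(p)/c,g(p)]$ for all $p\in P$, with one query each.
\STATE Output $Q=\{p\in P: t(p)\ge\tilde g(p)\}$ and the values of $\tilde g$ on $Q$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:dec}
The function $g_{\rm fine}$ is an $O(\eps)$-spacing with $g_{\rm fine}=O(\eps\,\lfs)$. The function $g_{\rm coarse}$ is a $\delta$-spacing with $g_{\rm coarse}=\Omega(\lfs)$. For each of them, \textsc{Decimate} outputs a $g$-net. It uses $O(n)$ oracle operations and $O(kn+n\log n)$ further time.
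\end{theorem}

\begin{proof}
The first two statements follow from Proposition~\ref{prop:phi} with~\eqref{eq:fed}, and from Theorem~\ref{thm:sigma}. In both cases $\dist(x,P)\le g(x)$ for small $\eps$. By (T2), some $p$ with $t(p)\ge2g(x)$ lies within $3\lambda g(x)$ of $x$. Since $g(p)\le2g(x)$, it belongs to $Q$. The separation of $Q$ follows from (T1).

In line 2 the stored set $P_{t(p)/L}$ only shrinks as $t(p)$ grows, and each list has bounded length. In line 4 each lifted point is deleted at most once. The remaining work, apart from line 1 and sorting, is $O(k)$ per point.
\end{proof}

\section{Triangulation}

Let $g$ be any $\kappa$-spacing, let $Q$ be any $g$-net, and let values $\tilde g\in[g/c,g]$ be given on $Q$. In Sections~\ref{sec:complex} and~\ref{sec:iso} all constants depend only on $d$ and $c$, and not on $L$. We assume $\kappa\le\kappa_0$, where $\kappa_0$ is small in terms of these constants. When working \emph{near $x\in M$} we rescale so that $g(x)=1$. Then $0.9\le g\le1.1$ on $M\cap B(x,10c^2R)$.

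\subsection{Weights and the complex}\label{sec:complex}

\paragraph{Charts.}
Work near $x$ and put $R'=2c^2R$. A \emph{chart} at $x$ is a plane $T$ through $x$ such that $M\cap B(x,R')$ lies within $C_2\kappa$ of $T$, and $T\cap B(x,R')$ lies within $C_2\kappa$ of $M$. Here $C_2\ge2/\theta$ is a constant, fixed in the next paragraph. By Lemma~\ref{lem:onto}, a $\kappa$-fitting plane at $(x,1/\theta)$ is a chart, with error $\kappa/\theta$. Projecting to it and packing shows that $Q\cap B(x,10c^2R)$ has $O(1)$ points.

For $p\in Q$, let $U_p$ be the list produced by $\textsc{Collect}(p,2cR\tilde g(p))$ on $Q$, together with $p$. Near $p$ we have $Q\cap B(p,2R)\subset U_p\subset B(p,R')$. So each list has $O(1)$ points, and each point is in $O(1)$ lists. We claim that $F_p=\textsc{Fit}(p,U_p)$ is a chart. Let $T$ be a $\kappa$-fitting plane at $(p,1/\theta)$, and let the unit vector $e$ parallel to $T$ realize the largest angle $\alpha$ with $F_p$. By Lemma~\ref{lem:fit}, $U_p$ lies within $O(\kappa)$ of both planes. Some point of $\pr_T(U_p)$ is within $D$ of $p+Re$. Hence $R\sin\alpha\le D\sin\alpha+O(\kappa)$, so $\alpha=O(\kappa)$. The claim follows for a suitable $C_2$.

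\paragraph{Weights.}
A \emph{test} is a pair $(p,\tau)$, where $\tau\subset U_p$ has $d+2$ points. Write $q'=\pr_{F_p}(q)$. The points $q'$, $q\in\tau$, are affinely dependent, so we can choose coefficients with $\sum a_q=0$, $\sum a_qq'=0$ and $\max|a_q|=1$. For weights $w:Q\to\RR$, the number
\begin{equation}\label{eq:ell}
\ell=\sum_{q\in\tau}a_q\bigl(|z-q'|^2-w(q)\bigr)
\end{equation}
does not depend on $z\in F_p$. We choose weights that keep all these numbers away from zero.

Color the tests greedily with $\chi=O(1)$ colors, so that tests of one color have disjoint sets $\tau$. Put $\xi=1/(100c^2(d+2))$ and start with $w=0$. For $j=1,\dots,\chi$, examine the tests $(p,\tau)$ of color $j$. If $|\ell|<\xi^j\tilde g(p)^2$, add $2\xi^j\tilde g(p)^2$ to the weight of one point with $|a_q|=1$.

After round $j$ such a test has $|\ell|\ge\xi^jg(p)^2/c^2$. The later rounds together change each weight in $\tau$ by at most $4\xi^{j+1}g(p)^2$. In the end, therefore,
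\begin{equation}\label{eq:generic}
0\le w(q)\le g(q)^2\ \text{ for all }q,\qquad |\ell|\ge\omega_1g(p)^2\ \text{ for all tests},
\end{equation}
where $\omega_1=\xi^\chi/(2c^2)$. Put $\omega=\omega_1/(10(d+2))$.

\paragraph{The complex.}
The \emph{power} of a weighted site $q$ at a point $z$ is $|z-q|^2-w(q)$. A site is \emph{$\nu$-minimal} at $z$ if its power exceeds the least power at $z$ by at most $\nu$. For $\nu=0$ we call it \emph{minimal}. For sites in a plane, a \emph{face} is a nonempty set of sites that are all minimal at some point of that plane.

\begin{definition}
The complex $K$ consists of the nonempty sets $\tau\subset Q$ for which there is a $y\in M$ at which all points of $\tau$ are $(\omega g(y)^2/16)$-minimal among the sites $Q$.
\end{definition}

This definition mentions no chart. We show that every chart nevertheless sees $K$ exactly, so that stars computed independently agree. The reason is the following fact about power diagrams.

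\begin{lemma}\label{lem:power}
Consider finitely many sites in $B(0,R')\subset\RR^d$ with weights in $[0,2]$. Suppose that every $z\in B(0,R)$ has a site within $D/2$, and that at most $d+1$ sites are $\omega$-minimal at $z$. Let $\tau$ be a set of sites in $B(0,R/2)$.
\begin{enumerate}
\item If all sites of $\tau$ are $(\omega/8)$-minimal at some point, then $\tau$ is a face.
\item If $\tau$ is a face, each of its sites is farther than $\eta=\omega/(100R')$ from the affine hull of the others.
\item The faces in $B(0,R/2)$ form a geometric simplicial complex, and those in $B(0,R/3)$ cover $B(0,R/4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all perturbations that move each site by at most $\eta$ and raise each weight by at most $\omega/8$. They change powers on $B(0,R)$ by less than $\omega/4$. So after any of them, each $z\in B(0,R)$ has at most $d+1$ minimal sites and has a site within $D$, and all weights are in $[0,3]$.

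Suppose that $u\in B(0,R-2D)$ is a convex combination of sites that are minimal at some $z\in\RR^d$. We claim that $|z-u|\le2D$. By convexity, the least power at $z$ is at least $|z-u|^2-3$. If $|z-u|>2D$, take a site within $D$ of the point of the segment $uz$ at distance $2D$ from $u$. Its power at $z$ is at most $(|z-u|-D)^2<|z-u|^2-3$. This proves the claim.

By the claim, the set $V$ of points at which all of $\tau$ is minimal is a convex polytope inside $B(0,R)$. If it is nonempty, it has a vertex $v$. The sites minimal at $v$ affinely span $\RR^d$, since otherwise $v$ could move both ways within $V$. So there are exactly $d+1$ of them, and they are affinely independent. Such a vertex persists under small changes of the data, so the condition $V\ne\emptyset$ is open in the perturbation. It is also closed, by compactness. The set of perturbations is convex. Hence either $\tau$ is a face for none of them, or it is an affinely independent face for all of them.

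For (1), raise the weights of $\tau$ until its sites are minimal at the given point. For (2), note that otherwise a perturbation would make $\tau$ dependent. For (3), recall that the convex hulls of the full sets of minimal sites are the cells of the weighted Delaunay subdivision of the convex hull of the sites~\cite{Ede01}. We have shown that each face in $B(0,R/2)$ is a face of a simplicial cell. A point $u\in B(0,R/4)$ lies in the convex hull of the sites, by density. So it lies in the hull of the sites minimal at some $z$. Here $|z-u|\le2D$, and those sites are within $2D$ of $z$. They therefore lie in $B(0,R/3)$.
\end{proof}

Write $|K|$ for the union of the convex hulls of the sets in $K$.

\begin{proposition}\label{prop:local}
$K$ is a geometric simplicial complex in $\RR^k$. Work near $x\in M$, let $T$ be a chart at $x$, and let $Q\cap B(x,2R)\subset A\subset Q\cap B(x,R')$.
\begin{enumerate}
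\item A set $\tau\subset Q\cap B(x,R/2)$ is in $K$ if and only if $\pr_T(\tau)$ is a face of the weighted sites $\pr_T(A)$.
\item Inside $B(x,R/4)$, the set $|K|$ coincides with the graph of an $O(\kappa)$-Lipschitz map $u:T\to T^\perp$ with $|u(x)|=O(\kappa)$.
\item A simplex with a vertex $q$ has diameter at most $Dg(q)$ and altitudes at least $\eta g(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $q$ is $g(y)^2$-minimal at $y\in M$, then $|q-y|^2\le(3\lambda g(y))^2+g(y)^2+g(q)^2$. Since $g(q)\le g(y)+\theta|q-y|$, this gives
\begin{equation}\label{eq:short}
|q-y|\le4\lambda g(y).
\end{equation}
The diameter bound in (3) follows.

Let $y\in M$ and $z\in T\cap B(x,R)$ be at distance $O(\kappa)$. For $q\in A$, the power of $q$ at $y$ and the power of $\pr_T(q)$ at $z$ differ by $O(\kappa)$. By~\eqref{eq:short}, the least power at $y$ is attained in $A$. Thus near-minimality passes between $y$ and $z$ with a loss of $O(\kappa)$.

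We check that Lemma~\ref{lem:power} applies to $\pr_T(A)$. The conditions on density and weights hold because $Q$ is a $g$-net and by~\eqref{eq:generic}. Suppose that the projections of $d+2$ points $\tau\subset A$ are $\omega$-minimal at $z\in T\cap B(x,R)$. They are within $D$ of $z$, so $\tau\subset U_p$ for any $p\in\tau$. Move $z$ by $O(\kappa)$ to $M$ and then to $F_p$. At the resulting point, the powers in~\eqref{eq:ell} differ from each other by at most $\omega+O(\kappa)\le2\omega$. Since $\sum a_q=0$, we get $|\ell|\le2(d+2)\omega=\omega_1/5$. This contradicts~\eqref{eq:generic}.

Now let $\tau\subset Q\cap B(x,R/2)$. If $\tau\in K$, its projection is $(1.21\,\omega/16+O(\kappa))$-minimal at some point, so it is a face by Lemma~\ref{lem:power}(1). Conversely, if the projection is a face, it is minimal at a point of $T\cap B(x,R)$. Then $\tau$ is $O(\kappa)$-minimal at a nearby point of $M$, so $\tau\in K$. This proves (1). The altitude bound follows from Lemma~\ref{lem:power}(2) with $x=q$.

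By the diameter bound, every simplex that meets $B(x,R/4)$ has its vertices in $B(x,R/2)$. By (1) and Lemma~\ref{lem:power}(3), the simplices with vertices in $B(x,R/2)$ project injectively to a geometric complex covering $T\cap B(x,R/4)$. Their vertices have height $O(\kappa)$ over $T$, and their projections have altitudes at least $\eta$. So over this disc they form the graph of an $O(\kappa)$-Lipschitz map. Extend it to $T$ by composing with the nearest point map onto the disc. This proves (2).

Finally, if two simplices meet, take $x$ to be a vertex of one of them. The previous paragraph shows that they meet in a common face.
\end{proof}

\subsection{Isotopy}\label{sec:iso}

Let $T$ be a plane through $x\in M$. Call a set a \emph{$\mu$-sheet over $T$ at $x$} if it coincides inside $B(x,10g(x))$ with the graph of a $\mu$-Lipschitz map $u:T\to T^\perp$ with $|u(x)|\le\mu g(x)$.

\begin{lemma}\label{lem:iso}
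Let $X$ and $Y$ be compact subsets of $\bigcup_{x\in M}B(x,g(x)/2)$. Suppose that at each $x\in M$ both are $\mu$-sheets over a common plane. If $\mu$ is below a constant, there is an ambient isotopy that takes $X$ to $Y$ and moves each $x\in M$ by $O(\mu g(x))$.
\end{lemma}

\begin{proof}
Choose a maximal set $Z\subset M$ with $|x-x'|>\min\{g(x),g(x')\}$ for distinct $x,x'\in Z$. The balls $B(x,2g(x))$, $x\in Z$, cover $X\cup Y$. By packing in a chart, we can color $Z$ with $O(1)$ colors so that the balls $B(x,5g(x))$ of one color are disjoint.

Treat the colors in turn. Near a point $x$ of the current color, let $X$ and $Y$ be the graphs of $u$ and $v$. In coordinates $(z,h)\in T\times T^\perp$, put
\[
e_x(z,h)=\psi(z,h)\,\bigl(0,\ v(z)-u(z)\bigr),
\]
where $\psi$ is a $1$-Lipschitz cutoff that equals $1$ on $B(x,4)$ and vanishes outside $B(x,5)$. Let $e$ be the sum of the $e_x$ of this color. It is $O(\mu)$-Lipschitz, and it has size $O(\mu g(y))$ on $B(y,11g(y))$ for every $y\in M$. Hence the maps $\mathrm{id}+se$, $0\le s\le1$, form an ambient isotopy.

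This isotopy fixes $X\cap Y$, and the new $X$ contains $Y\cap B(x,3g(x))$ for each $x$ of the current color. The map $\mathrm{id}+e$ takes a $\mu$-Lipschitz graph to an $O(\mu)$-Lipschitz graph over the same plane. So the sheet condition persists, with $\mu$ multiplied by a constant and the radius $10$ reduced by $O(\mu)$. There are $O(1)$ colors, so for small $\mu$ all rounds can be carried out.

In the end $X\supset Y$. Any point of the final $X$ lies in some ball $B(x,3g(x))$ and has the form $(z,u(z))$. The point $(z,v(z))$ is in $Y\subset X$, so $u(z)=v(z)$. Thus $X=Y$.
\end{proof}

\begin{theorem}\label{thm:iso}
If $\kappa\le\kappa_0$, then $|K|$ is ambient isotopic to $M$. If moreover $g/\theta\le\kappa\,\lfs$, the isotopy moves each $x\in M$ by $O(\kappa g(x))$, and each simplex makes an angle $O(\kappa)$ with the tangent planes at its vertices.
\end{theorem}

\begin{proof}
Using a chart at a vertex, we see that every point of $|K|$ is within $O(\kappa g(x))$ of some $x\in M$. So $|K|$ satisfies the containment required in Lemma~\ref{lem:iso}.

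First assume $g/\theta\le\kappa\,\lfs$ and work near $x$. Then $T_x$ is a chart, and Proposition~\ref{prop:local} shows that $|K|$ is an $O(\kappa)$-sheet over $T_x$. This gives the angle bound. We check that $M$ is such a sheet too. Let $y\in M\cap B(x,20)$. By Lemma~\ref{lem:onto}, the unit disc of $T_y$ around $y$ lies within $O(\kappa)$ of $M$, and hence of $T_x$. So $T_y$ and $T_x$ make an angle $O(\kappa)$. By~\eqref{eq:fed}, every chord of $M\cap B(x,20)$ then makes an angle $O(\kappa)$ with $T_x$. Thus $M\cap B(x,20)$ is an $O(\kappa)$-Lipschitz graph, and by Lemma~\ref{lem:onto} its domain contains $T_x\cap B(x,10)$. Lemma~\ref{lem:iso} now applies to $M$ and $|K|$.

In general $g$ may be much larger than $\lfs$, and $M$ need not be a graph at the scale $g$. Put $g_j=\min\{g,2^{-j}\max g\}$ for $j\ge0$. Each $g_j$ is a $\kappa$-spacing. Let $K_0=K$. For $j\ge1$ let $K_j$ be the complex of some $g_j$-net in $M$, for example a maximal separated set. We have $g_j/2\le g_{j+1}\le g_j$ and $C_2\ge2/\theta$, so a $\kappa$-fitting plane at $(x,g_j(x)/\theta)$ is a chart for both spacings. By Proposition~\ref{prop:local}, $|K_j|$ and $|K_{j+1}|$ are $O(\kappa)$-sheets over it with respect to $g_j$. By Lemma~\ref{lem:iso} they are ambient isotopic. For large $j$ we have $g_j/\theta\le\kappa\,\lfs$, and the first case applies to $K_j$.
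\end{proof}

\subsection{Computations for reconstruction}

\begin{algorithm}[h]
\caption{\textsc{Reconstruct}$(P,d)$}
\begin{algorithmic}[1]
\FOR{each of the two nets $Q$ returned by \textsc{Decimate}$(P,d)$}
\STATE Compute $U_p$ and $F_p$ for all $p\in Q$.
\STATE Color the tests and assign the weights.
\STATE For each $p\in Q$, find the faces containing $p$ among the weighted sites $\pr_{F_p}(U_p)$.
\STATE Output the complex formed by the corresponding subsets of $Q$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $d\ge1$ and $0<\gamma<1$ there is $\eps_0>0$ such that the following holds for all $k$. Let $P$ be an $\eps$-sample, $\eps\le\eps_0$, of a compact $C^2$ $d$-manifold $M\subset\RR^k$ without boundary. In $O(kn^{1+\gamma})$ time and with probability $1-O(1/n)$, \textsc{Reconstruct}$(P,d)$ returns geometric simplicial complexes $K_{\rm fine}$ and $K_{\rm coarse}$ with vertices in $P$ such that:
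\begin{enumerate}
\item both are ambient isotopic to $M$ and consist of $O(n)$ simplices of bounded aspect ratio;
\item the isotopy to $K_{\rm fine}$ moves each $x\in M$ by $O(\eps^2\lfs(x))$, and each simplex of $K_{\rm fine}$ makes an angle $O(\eps)$ with the tangent planes at its vertices;
\item $K_{\rm coarse}$ has $O(\int_M\lfs^{-d})$ simplices.
\end{enumerate}
The hidden constants depend only on $d$ and $\gamma$. For fixed $k$, the same is achieved deterministically in $O(n\log n)$ time, with $\eps_0$ depending only on $d$.
\end{theorem}

\begin{proof}
The simplices of $K$ containing $p$, and the faces containing $p$ in the chart $F_p$, lie within $5Dg(p)$ of $p$. So by Proposition~\ref{prop:local}(1), line 4 finds exactly the simplices of $K$ that contain $p$. There are $O(1)$ of them. Statements (1) and (2) now follow from Theorems~\ref{thm:dec} and~\ref{thm:iso} and Proposition~\ref{prop:local}(3), with $\kappa=O(\eps)$ for the fine net and $\kappa=\delta$ for the coarse one.

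Since $g_{\rm coarse}=\Omega(\lfs)$, there is a constant $0<\beta\le1/10$ such that the balls $B(q,\beta\,\lfs(q))$ around the points of the coarse net are disjoint. By Lemma~\ref{lem:onto}, each contains a part of $M$ of volume $\Omega(\lfs(q)^d)$, on which $\lfs\le2\,\lfs(q)$. So each ball contributes $\Omega(1)$ to the integral, which proves (3).

Lines 2--5 take $O(n)$ oracle operations and $O(kn)$ further time, since each point is involved in $O(1)$ computations on $O(1)$ vectors. Two universes are needed: $P$, and $P$ together with its lifted points. The second oracle is built, with fresh randomness, once the lifetimes are known. Theorem~\ref{thm:dec} and Lemma~\ref{lem:oracle} give the time bounds.
\end{proof}

\section{Lower bounds and discussion}

For fixed $k$, the order $n\log n$ cannot be improved. The next bound holds even though the output need not use all sample points.

\begin{proposition}
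For fixed $1\le d<k$ and $\eps>0$, an algebraic computation tree that finds a complex homeomorphic to $M$ from any $\eps$-sample has depth $\Omega(n\log n)$.
\end{proposition}

\begin{proof}
Deciding whether $N$ integers are distinct requires depth $\Omega(N\log N)$~\cite{Yao91}. Fix a $d$-sphere of radius $1/4$ and $N$ disjoint $\eps$-samples of it, each of constant size. Translate the $j$th sample along the first axis by the $j$th integer. The result is an $\eps$-sample of a union of spheres with $\lfs=1/4$. This union has $N$ components exactly when the integers are distinct.
\end{proof}

For large $k$, the factor $n^\gamma$ is tied to a basic question in neighbor search. In the \emph{close pair problem with gap $\Gamma$} we are given $N$ points of $\RR^k$. All pairs are at distance at least $\Gamma$, except possibly one pair at distance at most $1$. We must decide whether that pair exists.

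\begin{proposition}
For every $\eps>0$ there is a constant $\Gamma$ such that the close pair problem with gap $\Gamma$ reduces to $O(\log N)$ reconstructions of curves in $\RR^k$ from $\eps$-samples of size $O(N)$.
\end{proposition}

\begin{proof}
Let $m=\lceil10/\eps\rceil$, $\rho=\Gamma/10$, and $s(\alpha)=\rho(\cos\alpha,\sin\alpha,0,\dots,0)$. Make one run for each bit position of the indices. In it, replace the point $x_j$ by the $m$ points $x_j+s(\pi i/m)$, $0\le i<2m$, for which the parity of $i$ equals that bit of $j$. Stop any run that exceeds the time bound.

If there is no close pair, every run receives an $\eps$-sample of $N$ circles. If $x_a,x_b$ is a close pair, then in some run one of them, say $x_a$, gets the even values of $i$ and the other the odd ones. Their points lie on the closed curve $x_a+s(\alpha)+(x_b-x_a)\sin^2(m\alpha/2)$. After scaling by $1/\rho$, this curve lies in a $3$-flat and is within $O(m^2/\rho)$ of a unit circle in the $C^2$ norm. For large $\Gamma$ its reach is therefore at least $\rho/2$~\cite[Theorem 4.19]{Fed59}. That run receives an $\eps$-sample of $N-1$ closed curves. So a close pair exists exactly when some run fails to return $N$ components.
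\end{proof}

We know of no $O(kN\,\mathrm{polylog}\,N)$ algorithm for the close pair problem with any constant gap. Replacing $n^\gamma$ by a polylogarithm in Theorem~\ref{thm:main}, with $\eps_0$ constant, would provide one. This is a barrier and not an unconditional lower bound.

\paragraph{Limitations.}
We have not optimized constants. Because of the coloring in Section~\ref{sec:complex}, $\eps_0$ decreases very quickly with $d$ and $1/\gamma$. The complexes use only a subset of $P$, whereas the surface algorithms of~\cite{CJL12,FR02} reinsert the remaining points. Our proofs also require the sample to lie exactly on a manifold without boundary. Noise can create rough points at arbitrarily small scales, and a boundary invalidates Lemma~\ref{lem:onto}.

\appendix

\section{Deferred Proofs}\label{app:proofs}

\paragraph{Proof of Lemma~\ref{lem:onto}.}
Let $T$ be $2\kappa$-fitting at $(x,s)$. Then $\pr_T$ maps $M\cap\partial B(x,s)$ outside $B(x,0.9s)$. Since $M$ has no boundary, the mod $2$ degree of $\pr_T$ on $M\cap\operatorname{int}B(x,s)$ is defined and constant over $T\cap B(x,s/2)$. Call it $\deg(s,T)$. If it is $1$, this disc is covered. We make two observations.

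First, if $\deg(s,T)=1$, then $\deg(s,T')=1$ for every other $2\kappa$-fitting plane $T'$. Indeed, $T\cap B(x,s/2)$ lies within $2\kappa s$ of $M\cap B(x,s)$, hence within $4\kappa s\le s/5$ of $T'$. So $\pr_{T'}:T\to T'$ is invertible. On $M\cap B(x,s)$ the maps $\pr_{T'}$ and $\pr_{T'}\circ\pr_T$ differ by at most $s/10$, so the linear homotopy between them does not take the value $x$ on $M\cap\partial B(x,s)$. The degrees therefore agree.

Second, if $T$ is $\kappa$-fitting at $(x,2s)$, it is $2\kappa$-fitting at $(x,s)$. All preimages of $x$ in $M\cap B(x,2s)$ lie within $2\kappa s<s$ of $x$, so $\deg(2s,T)=\deg(s,T)$.

For small $s$, the point $x$ is its own only preimage under $\pr_{T_x}$, by~\eqref{eq:fed}, and it is a regular point. So $\deg(s,T_x)=1$. Start from such an $s=2^{-j}r$ and apply the two observations $j$ times. \qed

\paragraph{Proof of Lemma~\ref{lem:fit}.}
Put $p$ at the origin and run the procedure for $d+1$ steps. Let $v_1,\dots,v_{d+1}$ be the chosen points, and let $h_1\ge\dots\ge h_{d+1}$ be their distances to the preceding hulls. We must bound $h_{d+1}$, and may assume that it is positive. Gram--Schmidt writes the matrix $V$ with columns $v_i$ as $E\,\mathrm{diag}(h_i)\,U$, where $E$ has orthonormal columns and $U$ is unit upper triangular. By the greedy choice, the entries of $U$ are at most $1$ in absolute value, so $\|U^{-1}\|\le(d+1)2^d$. The least singular value of $V$ is thus at least $h_{d+1}/((d+1)2^d)$. It is at most $a\sqrt{d+1}$, because $V$ is that close to a matrix of rank at most $d$. \qed

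\section{Neighbor Search in High Dimension}\label{app:oracle}

We prove Lemma~\ref{lem:oracle}(b). The method is that of locality-sensitive orderings~\cite{CHJ20,Fil23}, here built from the hash functions of~\cite{DIIM04}. We give details because our queries are adaptive and the spread of the points is unbounded.

Let the universe have $N$ points, where we may assume that $N$ is large. Put $m=\lceil10\log_2N\rceil$ and $\beta=\gamma/100$. To build one ordering, choose independent standard Gaussian vectors $a_1,\dots,a_m$, uniform shifts $b_1,\dots,b_m\in[0,1)$, and a uniform residue modulo $m$. The \emph{widths} of the ordering are the numbers $h=2^j$ with $j\in\mathbb Z$ in this residue class. Define
\[
H_h(x)=\bigl(\lfloor\langle a_i,x\rangle/h+b_i\rfloor\bigr)_{i=1}^m .
\]
For two points at distance $\rho$, a given coordinate of $H_h$ differs with probability at most $\rho/h$, and agrees with probability at most $h/\rho$. Summing over the widths, the following hold except with probability $O(mN^{-10})$:
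\begin{enumerate}
\item[(i)] $H_h$ separates the two points for all widths $h\le\rho/2$;
\item[(ii)] $H_h$ agrees on them for all widths $h\ge2^m\rho$.
\end{enumerate}
Take $J=\lceil10mN^{\gamma/4}\ln N\rceil$ independent orderings. With probability $1-O(1/N)$, (i) and (ii) hold for all pairs in all of them.

Compare two points lexicographically by $H_h$, at the largest width $h$ that separates them. This is a total order. The points that agree with a given point at all widths from $h$ upwards form an interval in it. By (i) and (ii), a comparison needs only $O(1)$ widths, which are found from $\rho$. So all $J$ orders can be sorted in $O(JkN\log^2N)$ time.

Fix a pair $x,y$ at distance $\rho$, and let $h$ be the power of two in $[\rho/\beta,2\rho/\beta)$. With probability at least $(1-\beta)^m/m\ge N^{-\gamma/4}/m$, a given ordering has $h$ as a width and $H_h(x)=H_h(y)$. So with probability $1-O(1/N)$ every pair has such an ordering. In it, $x$ and $y$ also agree at all larger widths, by (ii). Every point between them therefore agrees with $x$ at width $h$. By (i), it lies within $2h<4\rho/\beta=c\rho$ of $x$.

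Store the current set in one balanced search tree per order. Answer a query $x$ with the nearest of its $2J$ predecessors and successors. Taking $y$ to be the true nearest neighbor shows that the answer is $c$-approximate. The events used concern only the universe, so this holds for every stored set and every query. An operation takes $O(J(k+\log N))=O(kN^\gamma)$ time. \qed

\end{document}
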